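\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\cD{\mathcal D}
\newcommand\ac{{\rm ac}}
\newcommand\e{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Uniform Sobolev inequalities, spectral multipliers and Bochner-Riesz means for elliptic operators with large critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=P(D)+V$, where $P$ is a non-degenerate homogeneous elliptic polynomial of order $m<n$ on $\R^n$. The potential $V\in L^{n/m}$ has arbitrary size and is nonnegative or, more generally, such that zero is a regular point. We prove two groups of results. First, the absolutely continuous part of $H$ satisfies the uniform Sobolev and restriction type estimates in the same range $1<p,q<\infty$ as $P(D)$. Embedded eigenvalues are allowed, and they can occur. This settles a question of Sikora, Yan and Yao. Second, if $m\ge4$ or $n\le5$, the difference $F(H)-F(P(D))$ satisfies the H\"ormander and Bochner-Riesz bounds in the entire conjectured range $1<p<\infty$, with endpoint estimates. For all $n>m$, the Bochner-Riesz conjecture for $H$ is equivalent to the one for $P(D)$.
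\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the $L^p$ theory of the resolvent and of the spectral multipliers of an elliptic operator perturbed by a large, rough potential. We begin with the setting and the known results, and then describe what we prove.

Let $n>m\ge2$ and $D=-i\nabla$. Let $P$ be a real homogeneous polynomial of degree $m$, positive on $\R^n\setminus\{0\}$, such that the Gaussian curvature of $\{P=1\}$ vanishes nowhere. In particular $m$ is even. Put $H_0=P(D)$. For real $V\in L^{n/m}(\R^n)$, let $H=H_0+V$ be the form sum on $W^{m/2,2}$. Our only other standing assumption is that zero is a regular point:
\begin{equation}\tag{Z}\label{Z}
H_0u+Vu=0\ \text{ has no non-zero solution in the homogeneous space }\dot W^{m/2,2}.
\end{equation}
Pairing the equation with $u$ shows that \eqref{Z} holds for \emph{every} $V\ge0$.

Multipliers $F$ are functions on $(0,\infty)$, extended by zero to $(-\infty,0]$. The basic example is the Bochner-Riesz multiplier $S^\delta_\theta(\lambda)=(1-\lambda/\theta)_+^\delta$, $\lambda>0$. Fix a non-zero $\eta\in C_c^\infty(0,\infty)$ and set
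$$
\alpha(p)=n\Big|\frac1p-\frac12\Big|,\qquad \delta(p)=\max\Big\{\alpha(p)-\frac12,0\Big\},\qquad p_S=\frac{2(n+1)}{n+3}.
$$
For $L=H_0$ it is conjectured that
\begin{align}
\|F(L)\|_{p\to p}&\le C\sup_{\theta>0}\|\eta F(\theta\,\cdot)\|_{W^{\alpha,2}}&&\text{if }\alpha>\max\{\alpha(p),1/2\},\label{Hor}\\
\sup_{\theta>0}\|S_\theta^\delta(L)\|_{p\to p}&<\infty&&\text{if }\delta>\delta(p).\label{BR}
\end{align}
Both estimates hold in the Stein-Tomas range $1<p\le p_S$, see \cite{Fe,Ch1,Se}. In that range $S_\theta^{\delta(p)}(H_0)$ is also of weak type $(p,p)$, see \cite{Ch2,Ta}. A proof of \eqref{BR} for the Laplacian on $\R^3$ and all $p$ is given in the recent preprint \cite{OA}.

Sikora, Yan and Yao \cite{SYY} extended the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS} to $H_0$. They then considered $V\ge0$ for which
\begin{equation}\label{size}
\|V\|_{n/m}+\mathcal K(V),\qquad \mathcal K(V)=\sup_y\int\frac{|V(x)|}{|x-y|^{n-m}}\,dx,
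\end{equation}
is \emph{small}. For $1\le p<\min\{p_S,n/m\}$ they proved the restriction type estimate
\begin{equation}\label{restr}
\|dE_H(\lambda)\|_{p\to p'}\le C\lambda^{\frac nm(\frac1p-\frac1{p'})-1},\qquad\lambda>0,
\end{equation}
and deduced \eqref{Hor} and \eqref{BR} for $H$ in this range, $p\ne1$ \cite[Theorems 5.8 and 6.3]{SYY}. They asked whether finiteness of \eqref{size} suffices. They also suggested, in view of \cite{COSY}, that endpoint estimates might be confined to $m=2$.

For $m=2$ smallness was removed by Huang, Yao and Zheng \cite{HYZ}, following Goldberg and Schlag \cite{GS}. Mizutani \cite{Mi} treated the closure of $C_c^\infty$ in $L^{n/2,\infty}$. He obtained the uniform Sobolev inequalities, and \eqref{restr} for $2n/(n+3)<p\le p_S$, when there are no eigenvalues or resonances in $[0,\infty)$. For $m\ge4$ even smooth compactly supported potentials can produce positive eigenvalues, see Feng, Soffer, Wu and Yao \cite{FSWY}. The global resolvent estimates of Mizutani and Yao \cite{MY} exclude such eigenvalues by hypothesis and require $|V|\le C\langle x\rangle^{-m-\e}$. The limiting absorption principle of Su, Xu, Xu and Yu \cite{SXXY}, which extends that of Ionescu and Schlag \cite{IS}, admits rough potentials, but on compact energy intervals free of eigenvalues. Beyond the Stein-Tomas range, multiplier theorems can be transferred to $H$ when the wave operators are bounded on $L^p$ \cite{Ya,EG}. This needs stronger hypotheses on $V$, and in high dimensions it fails for some compactly supported continuous potentials \cite{EGG}.

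\medskip
In the first part we remove the smallness, the condition on $\mathcal K(V)$ and the restriction $p<n/m$, with no assumption on positive eigenvalues. Consider the conditions
\begin{equation}\label{range}
\frac1p>\frac{n+1}{2n},\qquad\frac1q<\frac{n-1}{2n},\qquad\frac1p-\frac1q\ge\frac2{n+1},
\end{equation}
which are necessary already for $V=0$. Let $\cR$ be the set of pairs $1<p,q<\infty$ satisfying \eqref{range}, and let $\cR_m$ be its subset where $1/p-1/q\le m/n$. Put $\sigma(p,q)=\frac nm(\frac1p-\frac1q)$. Theorems \ref{thmS} and \ref{thmR} show that $H$ has finitely many eigenvalues and no singular continuous spectrum, and that
\begin{align}
\|(H-z)^{-1}\Pi_\ac\|_{p\to q}&\le C|z|^{\sigma(p,q)-1},&&z\notin\R,\quad(p,q)\in\cR_m,\label{US}\\
\|dE_\ac(\lambda)\|_{p\to q}&\le C\lambda^{\sigma(p,q)-1},&&\lambda>0,\quad(p,q)\in\cR.\label{RS}
\end{align}
Here $\Pi_\ac$ is the projection onto the absolutely continuous subspace and $dE_\ac$ is the spectral density of $H$ on it. If $\mathcal K(V)<\infty$, then \eqref{RS} also holds with $p=1$ or $q=\infty$. In particular it then holds for $q=p'$ and all $1\le p\le p_S$. Proposition \ref{propE} shows that $\Pi_\ac$ cannot be omitted, even for $0\le V\in C_c^\infty$. So the question of \cite{SYY} has a negative answer for $dE_H$ and a positive one for $dE_\ac$. For $m=2$, estimate \eqref{US} is essentially contained in \cite{Mi}.

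\medskip
The second part contains our main result. Define $\bar p>p_S$ by
$$
\frac1{\bar p}=\frac12+\frac1{2n}\quad\text{if }m\ge4\text{ or }n\le5,\qquad
\frac1{\bar p}=\frac12+\frac{n-2}{n(n+1)}\quad\text{if }m=2,\ n\ge6.
$$
Theorem \ref{thmM} states that for $1<p<\bar p$ and $p\le r\le\infty$,
\begin{equation}\label{main}
\|F(H)-F(H_0)\|_{L^p\to L^{p,r}}\le C\sup_{\theta>0}\|\eta F(\theta\,\cdot)\|_{B^{\alpha(p)}_{2,r}}.
\end{equation}
The Besov condition is the endpoint one used by Lee, Rogers and Seeger \cite{LRS} and Kim \cite{Ki} for Fourier multipliers in the Stein-Tomas range. When $m\ge4$ or $n\le5$, estimate \eqref{main} covers the whole conjectured range $1<p<2n/(n+1)$, although the corresponding bound for $F(H_0)$ alone is open in general. The reason is that a wave scattered by $V$ has its source in a Lebesgue space to which the Stein-Tomas theorem applies.

It follows that \eqref{Hor}, \eqref{BR} and the weak type endpoint estimate hold for $H$ when $1<p\le p_S$, for every order $m$. It also follows that the conjecture \eqref{BR} for $H$ is equivalent to the one for $H_0$, and that so is \eqref{Hor} if $m\ge4$ or $n\le5$. We do not prove these conjectures for $H_0$. For $m=2$, $n\ge6$ and $\bar p\le p<2n/(n+1)$ we do not obtain \eqref{main}; there we only show that $H$ and $H_0$ have the same critical Bochner-Riesz index.

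\medskip
Section \ref{s2} collects estimates for the free resolvent. In Section \ref{s3} we prove \eqref{US} and \eqref{RS} and construct the example. Section \ref{s4} is devoted to \eqref{main}, and Section \ref{s5} to its applications. Constants $C,c>0$ may depend on $P$, $V$ and the exponents, and may change from line to line.

\section{Preliminaries}\label{s2}

We write $R_0(z)=(H_0-z)^{-1}$ and $R(z)=(H-z)^{-1}$. Both $H_0$ and $H$ commute with complex conjugation, so estimates need only be proved for $\Im z>0$. For $1<t<n/m$ define $t^*$ by $1/t^*=1/t-m/n$, and put
$$
\cW=\{t\in(1,n/m):(t,t^*)\in\cR\},\qquad t_0=\frac{2n}{n+m}\in\cW.
$$
Multiplication by $V$ maps $L^{t^*}$ to $L^t$ with norm at most $\|V\|_{n/m}$. Note that $t_0^*=t_0'$ and $m/n>2/(n+1)$.

\subsection{Standard tools}

A Fourier multiplier whose symbol has order $-k<0$ maps $L^p$ to $L^q$ if $1<p\le q<\infty$ and $1/p-1/q\le k/n$. For $k=m$ its kernel is $O(|x|^{m-n}(1+|x|)^{-N})$ for all $N$. If $b\in C_c^\infty$, then $b(D)$ maps $L^p$ to $L^q$ for all $1\le p\le q\le\infty$ (Bernstein's inequality). Locally uniformly in $\lambda>0$, smooth measures on $\{P=\lambda\}$ have Fourier transform $O(|x|^{-(n-1)/2})$, and the Stein-Tomas inequality $\|\hat f\|_{L^2(\{P=\lambda\})}\le C\|f\|_{p_S}$ holds \cite{St}.

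Let $1<q_0<p<q_1<\infty$ and $0<\tau\ne1$. The discrete $J$- and $K$-methods of real interpolation \cite[Chapters 3 and 5]{BL} give the following two facts.
\begin{itemize}
\item[(I1)] If $\|h_j\|_{q_i}\le b_j\tau^{j(1/q_i-1/p)}$ for $i=0,1$, then $\|\sum_jh_j\|_{L^{p,r}}\le C\|b\|_{\ell^r}$ for $1\le r\le\infty$.
\item[(I2)] If seminorms $N_k$ satisfy $N_k(f)\le\tau^{k(1/q_i-1/p)}\|f\|_{q_i}$ for $i=0,1$, then $\sum_kN_k(f)^p\le C\|f\|_p^p$.
\end{itemize}

\subsection{The free resolvent}

The next lemma is known, see \cite{Gu} for the Laplacian and \cite[Section 4]{SYY} for $1/p-1/q>2/(n+1)$. We recall the argument of \cite{Gu} because we need both the critical line and continuity.

\begin{lemma}\label{free}
Let $b\in C_c^\infty(\R^n\setminus\{0\})$ and $(p,q)\in\cR$. Then $\|b(D)R_0(z)\|_{p\to q}\le C$ for $\Im z>0$. If $1/p-1/q>2/(n+1)$, this family extends norm-continuously to $\Im z\ge0$.
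\end{lemma}

\begin{proof}
Take a smooth dyadic partition of unity $\sum_{j\ge0}\varphi_j=1$ on $[0,\infty)$. Then $b(D)R_0(z)=\sum_jT_j$, where
$$
T_j=b(D)\psi_j(H_0),\qquad\psi_j(\lambda)=i\int_0^\infty\varphi_j(\tau)e^{i\tau(z-\lambda)}\,d\tau.
$$
For $\Im z\ge0$ and $j\ge1$ we have $|\psi_j(\lambda)|\le C2^j(1+2^j|\lambda-\Re z|)^{-2}$, and $|\psi_0|\le C$. The Stein-Tomas inequality gives $\|T_j\|_{p_S\to2}\le C2^{j/2}$. The kernel of $T_j$ is $O(2^{-j(n-1)/2})$. For $|x|\ge c2^j$ this follows from the decay of surface measures, and for $|x|\le c2^j$ from integration by parts in $\xi$.

Bourgain's summation argument \cite[Section 6.2]{CSWW} shows that $\sum T_j$ is of restricted weak type at the point $B$ given by $1/q=(n-1)/(2n)$, $1/p-1/q=2/(n+1)$. The same holds at the dual point $B'$. By Marcinkiewicz interpolation the sum is of strong type on the open segment $BB'$. For every pair $(p,q)$ satisfying \eqref{range} there is a pair $(p_1,q_1)$ on this segment with $p\le p_1$ and $q_1\le q$. So Bernstein's inequality gives the first claim.

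The individual $T_j$ are uniformly bounded on $BB'$. Interpolation with the $L^1\to L^\infty$ bound and Bernstein's inequality give geometric decay in $j$ when $1/p-1/q>2/(n+1)$. Each $T_j$ is continuous in $z$, and the second claim follows.
\end{proof}

Put $J=[1/4,4]$ and fix $\beta\in C_c^\infty(1/16,16)$ equal to $1$ on $[1/8,8]$. For $z\in J+i(0,1]$ write
$$
R_0^\flat(z)=\beta(H_0)R_0(z),\qquad R_0^\sharp(z)=(I-\beta(H_0))R_0(z).
$$
The symbol of $R_0^\sharp(z)$ has order $-m$, uniformly in $z$. So does that of $R_0(z)$ when $|z|=1$ and $z$ stays away from $1$. Lemma \ref{free} and scaling therefore yield
\begin{equation}\label{R0}
\|R_0(z)\|_{p\to q}\le C|z|^{\sigma(p,q)-1}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $(p,q)\in\cR_m$ and $z\notin\R$;
\item[(b)] $1<p\le q<\infty$, $1/p-1/q\le m/n$ and $z\in i\R\setminus\{0\}$.
\end{itemize}
For $t\in\cW$, the family $R_0(z):L^t\to L^{t^*}$ extends norm-continuously to $\{\Im z\ge0\}\setminus\{0\}$. We put $R_0(0)=H_0^{-1}$. For $z\in i\R$, including $0$, the kernel of $R_0(z)$ is bounded by $C_0|x|^{m-n}$.

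We also need bounds localized at the scale $\rho=1/\Im z$. Let $\chi_\nu$, $\nu\in\Z^n$, be the characteristic function of the cube $\rho(\nu+[0,1)^n)$, and let $\omega_\nu=(1+|\nu|)^{-n-1}$.

\begin{lemma}\label{loc}
Let $0<\e\le1$, $\rho=1/\e$, and $z=\mu+i\e$ with $\mu\in J$. Then
\begin{align}
\|\chi_\nu R_0^\flat(z)\chi_{\nu'}\|_{p\to q}&\le C\omega_{\nu-\nu'},\qquad(p,q)\in\cR,\label{l1}\\
\|\chi_\nu R_0^\sharp(z)\chi_{\nu'}\|_{p\to q}&\le C\omega_{\nu-\nu'},\qquad1<p\le q<\infty,\quad\frac1p-\frac1q\le\frac mn,\label{l2}\\
\Big\|\int_J\chi_\nu R_0^\flat(\mu+i\e)\chi_{\nu'}g_\mu\,d\mu\Big\|_2&\le C\omega_{\nu-\nu'}\Big(\int_J\|g_\mu\|_{L^1+L^{p_S}}^2\,d\mu\Big)^{1/2}.\label{l3}
\end{align}
\end{lemma}

\begin{proof}
Let $T$ be any of the three operators without the cut-offs $\chi_\nu,\chi_{\nu'}$. Let $T^{(N)}$ be obtained from $T$ by multiplying the convolution kernel by $x_l^N$, where $x_l$ is a coordinate. We claim that $\|T^{(N)}\|\le C_N\rho^N$ for all $N\ge0$.

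For \eqref{l2} this is clear, since derivatives of the symbol still have order $-m$. The $N$-th derivative of the symbol of $R_0^\flat(z)$ is a sum of terms $b(\xi)(P(\xi)-z)^{-k-1}$ with $k\le N$ and $b\in C_c^\infty(\R^n\setminus\{0\})$. For \eqref{l1}, the claim thus follows from Lemma \ref{free} and Cauchy's estimates on a disc of radius $\e/2$. For \eqref{l3}, Bernstein's inequality lets us assume that $g\in L^2(J;L^{p_S})$. Plancherel's theorem, the coarea formula and the Stein-Tomas inequality give
$$
\Big\|\int_Jb(D)R_0(\mu+i\e)^{k+1}g_\mu\,d\mu\Big\|_2^2\le C\int_\R\Big\|\int_J\frac{g_\mu\,d\mu}{(\lambda-\mu-i\e)^{k+1}}\Big\|_{p_S}^2d\lambda\le C\rho^{2k}\int_J\|g_\mu\|_{p_S}^2\,d\mu.
$$
The last step is Young's inequality if $k\ge1$. If $k=0$, it is the boundedness of the Hilbert transform on $L^2(\R;L^{p_S})$ \cite{BCP}. This proves the claim.

The case $N=0$ handles cubes that touch. Otherwise, for some $l$ and $a$, and after a reflection if necessary, we have $x_l-a\ge d/2$ on the first cube and $a-y_l\ge d/2$ on the second, with $d\ge c\rho|\nu-\nu'|$. The identity
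$$
(x_l-y_l)^{-N}=\frac1{(N-1)!}\int_0^\infty\tau^{N-1}e^{-\tau(x_l-a)}e^{-\tau(a-y_l)}\,d\tau
$$
shows that $\|\chi_\nu T\chi_{\nu'}\|\le d^{-N}\|T^{(N)}\|$. Take $N=n+1$.
\end{proof}

\section{Uniform Sobolev and restriction type estimates for $P(D)+V$}\label{s3}

We follow the Fredholm scheme of Agmon \cite{Ag} in its $L^p$ form \cite{GS,IS,HYZ,Mi}. An eigenvalue is moved away by adding its eigenprojection to $H$, a device used by Agmon, Herbst and Skibsted \cite{AHS}.

Let $\cD$ be the class of functions $u$ with $\langle x\rangle^Nu\in L^q$ for all $N$ and all $1\le q<\infty$. Below $W=V+\Pi$, where $\Pi$ is an orthogonal projection of finite rank, possibly zero, with range in $\cD$. Such a $\Pi$ maps $L^p$ to $L^q$ for all $1<p,q<\infty$.

\subsection{The perturbed resolvent}

\begin{lemma}\label{fred}
Let either $t\in\cW$ and $\Omega=\{\Im z\ge0\}$, or $1<t<n/m$ and $\Omega=i[0,\infty)$. For $z\in\Omega$ the operator $WR_0(z)$ is compact on $L^t$, and it is norm-continuous in $z\ne0$. The family $VR_0(z)$ is also continuous at $0$ and tends to $0$ at infinity. Finally, $I+WR_0(z)$ is invertible on $L^t$ if and only if it is injective on $L^{t_0}$, and then the two inverses agree on $L^t\cap L^{t_0}$.
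\end{lemma}

\begin{proof}
The operators $R_0(z):L^t\to L^{t^*}$ are uniformly bounded, and continuous for $z\ne0$. For the remaining assertions on $VR_0(z)$ we may therefore assume that $V\in C_c^\infty$. Compactness follows from local elliptic regularity and Rellich's theorem. Decay at infinity follows from \eqref{R0} with $p=t$ and $q$ slightly smaller than $t^*$.

For $|z|=1$, the symbol of $R_0(z)-R_0(0)$ has order $-2m$ for large $\xi$. Together with Bernstein's inequality for bounded $\xi$, this shows that the difference maps $L^t$ to $L^q$ for $q$ slightly larger than $t^*$, uniformly in $z$. By scaling, its norm for general $z$ is $O(|z|^{\sigma(t,q)-1})$. The exponent is positive, which gives continuity at $0$.

The operator $WR_0(z)$ is compact on $L^t$ and $L^{t_0}$, hence on their intersection $Y$. If $I+WR_0(z)$ is injective on one of these two spaces, then it is injective, and so invertible, on $Y$. It then has dense range in the other space, and is invertible there by the Fredholm alternative.
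\end{proof}

Suppose that $g\in L^{t_0}$ and $g+VR_0(z)g=0$. If $\Im z>0$, then $u=R_0(z)g\in W^{m/2,2}$ solves $Hu=zu$, so $g=0$. If $z=0$, then $u\in\dot W^{m/2,2}$ and $g=0$ by \eqref{Z}. Thus $I+VR_0(z)$ is invertible in both cases.

For $\Im z>0$ we shall use the identity
\begin{equation}\label{id}
(H_0+W-z)^{-1}=R_0(z)-R_0(z)\big(I+WR_0(z)\big)^{-1}WR_0(z)
\end{equation}
as follows. Given $1<p\le q<\infty$ with $1/p-1/q\le m/n$, choose $t\in(1,n/m)$ with $t\le p$ and $q\le t^*$. If $(p,q)\in\cR_m$, then $t\in\cW$ and $(p,t^*),(t,q)\in\cR_m$. We estimate the last term of \eqref{id} through $L^p\to L^{t^*}\to L^t\to L^q$, and note that $\sigma(p,t^*)+\sigma(t,q)-2=\sigma(p,q)-1$. In both cases (a) and (b) of \eqref{R0} this gives
\begin{equation}\label{tr}
\|(H_0+W-z)^{-1}\|_{p\to q}\le C\big(1+\|(I+WR_0(z))^{-1}\|_{t\to t}\big)|z|^{\sigma(p,q)-1}.
\end{equation}
On $i[0,\infty)$ the inverse of $I+VR_0(z)$ is uniformly bounded, by Lemma \ref{fred}. Hence
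\begin{equation}\label{off}
\|R(w)\|_{p\to q}\le C|w|^{\sigma(p,q)-1},\qquad w\in i\R\setminus\{0\},\quad1<p\le q<\infty,\quad\frac1p-\frac1q\le\frac mn.
\end{equation}

For decay results similar to the next lemma, see \cite{Ag,IS,SXXY}.

\begin{lemma}\label{eig}
Let $\lambda\in\R\setminus\{0\}$. The map $g\mapsto R_0(\lambda+i0)g$ is a bijection from the kernel of $I+WR_0(\lambda+i0)$ in $L^{t_0}$ onto $\ker(H_0+W-\lambda)\subset L^2$. The latter space is finite-dimensional and contained in $\cD$.
\end{lemma}

\begin{proof}
Let $u\in\ker(H_0+W-\lambda)$ and $g=-Wu\in L^{t_0}$. Since $H_0$ has no eigenvalues,
$$R_0(\lambda+i\e)g=u+i\e R_0(\lambda+i\e)u\to u\quad\text{in }L^2.$$
Thus $u=R_0(\lambda+i0)g$, and $g$ lies in the kernel.

Conversely, let $g$ lie in the kernel and put $u=R_0(\lambda+i0)g\in L^{t_0'}$, so that $g=-Wu$. We claim that for large $L$ and all $N$,
\begin{equation}\label{tail}
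\|u\|_{L^{t_0'}(|x|>L)}\le C\|g\|_{L^{t_0}(|x|>L/10)}+C_NL^{-N}.
\end{equation}
For $\lambda<0$ this follows from the decay of the kernel of $R_0(\lambda)$. For $\lambda>0$ we may rescale to $\lambda=1$. The number $\langle u,g\rangle=-\langle u,Wu\rangle$ is real. So the nonnegative form $\frac1{2i}(R_0(1+i0)-R_0(1-i0))$ vanishes at $g$, and the Cauchy-Schwarz inequality gives $u=R_0(1\pm i0)g$ for both signs.

The part $R_0^\sharp(1)g$ satisfies \eqref{tail}, again by the decay of the kernel. Split $\beta(P)$ into finitely many smooth functions $b$, each with a unit vector $e$ such that $|\nabla P/|\nabla P|-e|<1/10$ on its support. The kernel of $b(D)R_0(1\pm i0)$ is the limit as $\e\downarrow0$ of
$$
\frac{\pm i}{(2\pi)^n}\int_0^\infty e^{-\e\tau}\int e^{ix\cdot\xi\mp i\tau(P(\xi)-1)}b(\xi)\,d\xi\,d\tau.
$$
If $\pm x\cdot e\le|x|/2$, the $\xi$-gradient of the phase has size at least $c(|x|+\tau)$. Hence the kernel is $O(|x|^{-N})$ there. Now let $|x|>L$ and $|y|\le L/10$. If $x\cdot e\le0$, then $x-y$ lies in this region for the upper sign, and if $x\cdot e\ge0$, for the lower sign. We use the corresponding representation of $b(D)u$ on each half-space. The part of $g$ in $|y|\le L/10$ then contributes $O(L^{-N})$, and the rest is controlled by Lemma \ref{free}. This proves \eqref{tail}.

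Let $a(L)$ be the left side of \eqref{tail}. Since $g=-Vu-\Pi u$ and $\Pi u\in\cD$,
$$
a(L)\le C\|V\|_{L^{n/m}(|x|>L/10)}\,a(L/10)+C_NL^{-N}.
$$
The coefficient of $a(L/10)$ is less than $10^{-N}/2$ for large $L$, so $a(L)=O(L^{-N})$ for all $N$. In particular $u\in L^2$. From $(H_0+1)u=g+(\lambda+1)u\in W^{-m/2,2}$ we get $u\in W^{m/2,2}$, so $u\in\ker(H_0+W-\lambda)$. Iterating $u=R(i)((\lambda-i)u-\Pi u)$ with \eqref{off} gives $u\in L^q$ for all $2\le q<\infty$. H\"older's inequality and the decay of $a(L)$ now show that $u\in\cD$. Finite dimensionality follows from Lemma \ref{fred}.
\end{proof}

\begin{theorem}\label{thmS}
The set $\Lambda$ of eigenvalues of $H$ is finite. Each eigenprojection $\Pi_\lambda$ has finite rank and range in $\cD$, and $\Pi_\ac=I-\sum_{\lambda\in\Lambda}\Pi_\lambda$. Estimate \eqref{US} holds. As an operator from $L^{t_0}$ to $L^{t_0'}$, $R(z)\Pi_\ac$ extends continuously to $\{\pm\Im z\ge0\}\setminus\{0\}$.
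\end{theorem}

\begin{proof}
By \eqref{Z} and Lemmas \ref{fred} and \ref{eig}, $\Lambda$ is exactly the set of $z$ with $\Im z\ge0$ for which $I+VR_0(z)$ is not invertible. It is a compact subset of $\R\setminus\{0\}$.

Let $\lambda\in\Lambda$ and $W=V+\Pi_\lambda$. The operator $H_0+W=H+\Pi_\lambda$ does not have the eigenvalue $\lambda$. By the same lemmas, $I+WR_0(z)$ has a bounded and continuous inverse on $L^t$, $t\in\cW$, for $z$ near $\lambda$. So $H+\Pi_\lambda$ has no eigenvalues near $\lambda$. Every other eigenvalue of $H$ is one of $H+\Pi_\lambda$, so $\lambda$ is isolated in $\Lambda$. Hence $\Lambda$ is finite.

Put $\Pi_c=I-\sum\Pi_\lambda$, which is bounded on $L^p$ for $1<p<\infty$. Near $\lambda\in\Lambda$ we apply \eqref{id} and \eqref{tr} to
$$R(z)\Pi_c=(H+\Pi_\lambda-z)^{-1}\Pi_c.$$
Outside a neighbourhood of $\Lambda$, the inverse of $I+VR_0(z)$ is uniformly bounded and continuous, so they apply to $R(z)$ itself. There $R(z)-R(z)\Pi_c=\sum(\lambda-z)^{-1}\Pi_\lambda$ has norm $O((1+|z|)^{-1})$, which is acceptable because $0\le\sigma(p,q)\le1$. This proves \eqref{US} and the continuity with $\Pi_c$ in place of $\Pi_\ac$. For $f\in C_c^\infty$ the function $\langle R(z)\Pi_cf,f\rangle$ is therefore bounded, so $\Pi_cf$ has absolutely continuous spectral measure. Hence $\Pi_c=\Pi_\ac$.
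\end{proof}

\subsection{The spectral measure}

By Stone's formula, $dE_\ac(\lambda)=\frac1{2\pi i}(R(\lambda+i0)-R(\lambda-i0))\Pi_\ac$ for $\lambda>0$.

\begin{theorem}\label{thmR}
Estimate \eqref{RS} holds. If $\mathcal K(V)<\infty$, it holds for all $1\le p,q\le\infty$ satisfying \eqref{range}.
\end{theorem}

\begin{proof}
For $(p,q)\in\cR_m$ this follows from Theorem \ref{thmS}. In general choose $(p_1,q_1)\in\cR_m$ with $p\le p_1$ and $q_1\le q$. As in \cite[Lemma 3.3]{SYY}, write
$$
dE_\ac(\lambda)=(\lambda-i\lambda)^{2k}R(i\lambda)^k\,dE_\ac(\lambda)\,R(i\lambda)^k.
$$
For large $k$, \eqref{off} bounds $R(i\lambda)^k$ from $L^p$ to $L^{p_1}$ and from $L^{q_1}$ to $L^q$, with the powers of $\lambda$ required for \eqref{RS}. To include $p=1$ and $q=\infty$, it suffices by duality to prove
\begin{equation}\label{inf}
\|R(w)\|_{s\to\infty}\le C|w|^{\sigma(s,\infty)-1},\qquad w\in i\R\setminus\{0\},\quad n/m<s<\infty.
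\end{equation}
For $R_0(w)$ this follows from the kernel bound and scaling.

We use a theorem of Frazier, Nazarov and Verbitsky \cite[Theorem 1.1]{FNV}. Let $K$ be a positive symmetric kernel such that $1/K$ satisfies a quasi-triangle inequality, and suppose that $K$ defines an operator of norm less than $1$ on $L^2(d\varpi)$, where $\varpi$ is $\sigma$-finite. Then its iterated kernels satisfy $\sum_{j\ge1}K_j\le K\exp(CK_2/K)$.

Truncate $V=V_1+V_2$, with $V_2$ bounded and compactly supported, $|V_1|\le|V|$ and $\|V_1\|_{n/m}$ small. Take $K=C_0|x-y|^{m-n}$ and $d\varpi=|V_1|\,dx$. The norm condition follows from the Hardy-Littlewood-Sobolev inequality. Since $K(x,x')K(x',y)\le CK(x,y)(K(x,x')+K(x',y))$, we have $K_2\le C\mathcal K(V)K$. By the Neumann series, the kernel of $R_1=(H_0+V_1-w)^{-1}$ is thus at most $CK$, uniformly in $w$.

Consequently $R_1V_1$ is uniformly bounded on $L^\infty$, and $R_1=R_0(w)-R_1V_1R_0(w)$ satisfies \eqref{inf}. Moreover $R_1V_2:L^q\to L^\infty$ is uniformly bounded for $n/m<q\le\infty$. By \eqref{off}, so is $R(w)V_2:L^\infty\to L^{t^*}$, and we can choose $t$ with $t^*>n/m$. Now \eqref{inf} follows from
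$$R(w)=R_1-R_1V_2R_1+R_1V_2R(w)V_2R_1.\qedhere$$
\end{proof}

The following example is in the spirit of those in \cite{FSWY}. The point here is the sign of $V$.

\begin{proposition}\label{propE}
Let $P(\xi)=|\xi|^m$ with $m$ divisible by $4$. There is $0\le V\in C_c^\infty(\R^n)$ such that $1$ is an eigenvalue of $H$. For this $V$ the quantity \eqref{size} is finite, but \eqref{restr} fails for every $p$, and \eqref{US} fails without $\Pi_\ac$.
\end{proposition}

\begin{proof}
Since $m/2$ is even, $H_0-1=-(1-\Delta)\sum_{j<m/2}\Delta^j$. Let $\phi(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$, and $\phi=0$ otherwise. As $|x|\uparrow1$,
$$\Delta^j\phi/\phi=4^j(1-|x|^2)^{-4j}(1+o(1)).$$
So $\Delta^j\phi\ge0$ for all $j<m/2$ outside a smaller ball, and on that ball $\phi\ge c>0$. Hence for large $L$ the function $g=\phi(\cdot/L)$ satisfies $f:=\sum_{j<m/2}\Delta^jg\ge0$. The function $u=(1-\Delta)^{-1}g$ is a strictly positive Schwartz function, and $(H_0-1)u=-f$. Take $V=f/u$. Then $Hu=u$, so $E_H$ has an atom and $R(z)$ has a pole at $1$.
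\end{proof}

\section{Spectral multipliers for $P(D)+V$}\label{s4}

We write $F=\sum_{j\ge0}F_j$ for the inhomogeneous Littlewood-Paley decomposition on $\R$. Thus $\widehat{F_j}$ is supported in $[-2^{j+1},2^{j+1}]$, and $\|F\|_{B^\alpha_{2,r}}$ is the $\ell^r$ norm of $(2^{j\alpha}\|F_j\|_2)_j$.

Fix $1<p<\bar p$. Let $t=t_0$ if $m\ge4$ and $t=p_S$ if $m=2$. In both cases
\begin{equation}\label{t}
t\in\cW,\qquad t\le p_S,\qquad\frac1t-\frac12\le\frac mn,\qquad(p_1,t^*)\in\cR\ \text{ for all }1<p_1<\bar p.
\end{equation}
Indeed, for $m\ge4$ we have $1/p_1-1/t^*>(m+1)/(2n)>2/(n+1)$. For $m=2$, the inequality $1/p_1-1/t^*>2/(n+1)$ reads $1/p_1>1/2+(n-2)/(n(n+1))$, and the last fraction is at most $1/(2n)$ exactly when $n\le5$.

Since $t<2$, there are $0<\kappa<\alpha(p)$ and an open interval $U\subset(1,\bar p)$ containing $p$ such that
\begin{equation}\label{U}
\Big|\frac1{p_1}-\frac1{p_2}\Big|<\frac mn,\qquad n\Big(\frac1{p_2}-\frac1t\Big)\le\alpha(p)-\kappa\qquad\text{for }p_1,p_2\in U.
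\end{equation}
It is essential that $p_2<p_1$ is allowed below. This is what replaces Calder\'on-Zygmund theory and finite propagation speed.

\subsection{Estimates at a single energy}

For $\theta>0$ let $\Pi^\theta$ be the sum of the $\Pi_\lambda$ with $\lambda\in[\theta/16,16\theta]$. It vanishes unless $\theta$ lies in a compact subset of $(0,\infty)$. For $z\in\theta(J+i(0,1])$, all other eigenvalues satisfy $|\lambda-z|\ge c(1+\theta)$. Hence \eqref{US} holds for these $z$ with $I-\Pi^\theta$ in place of $\Pi_\ac$.

A dilation turns $H/\theta$ into $H_0+\theta^{-1}V(\theta^{-1/m}\cdot)$ and preserves the $L^{n/m}$ norm of the potential. In this subsection $H$, $V$, $R(z)$ and $\Pi=\Pi^\theta$ denote the dilated objects. They satisfy \eqref{off} and
\begin{equation}\label{unit}
\|R(z)(I-\Pi)\|_{a\to b}\le C,\qquad(a,b)\in\cR_m,\quad z\in J+i(0,1].
\end{equation}
\emph{All constants are independent of $\theta$.} The resolvent identity reads
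\begin{equation}\label{G}
R(z)(I-\Pi)-R_0(z)=-R_0(z)G(z),\qquad G(z)=\Pi+VR(z)(I-\Pi).
\end{equation}

\begin{lemma}\label{src}
Let $p_1,p_2\in U$, $s=\min\{p_1,t\}$ and $X=L^s+L^t$. For $0<\e\le1$, let $\chi_\nu$ be as in Lemma \ref{loc}, and put
$$c_\nu=\sup_{\mu\in J}\|\chi_\nu G(\mu+i\e)f\|_X.$$
Then $\|c\|_{\ell^{p_2}}\le C\|f\|_{p_1}$, uniformly in $\e$.
\end{lemma}

\begin{proof}
Let $\|f\|_{p_1}=1$, $z=\mu+i\e$ and $g=G(z)f$. We first show that $\|g\|_X\le C$. If $p_1\ge t$, then $(p_1,t^*)\in\cR_m$ and \eqref{unit} applies. If $p_1<t$, write
$$
R(z)(I-\Pi)f=\sum_{j<k}(z-i)^jR(i)^{j+1}(I-\Pi)f+(z-i)^kR(z)(I-\Pi)R(i)^kf.
$$
By \eqref{off} the sum is bounded in $L^{s^*}$, and $R(i)^kf$ is bounded in $L^t$ for large $k$. By \eqref{unit} the last term is then bounded in $L^{t^*}$. Multiplying by $V$ gives the claim, and so $\|c\|_{\ell^\infty}\le C$.

By \eqref{G} we have $g=\Pi f+VR_0(z)(f-g)$. Estimate \eqref{l1} applies with target $L^{t^*}$ and each of the domains $L^s$, $L^t$, $L^{p_1}$, by \eqref{t}. Estimate \eqref{l2} applies from $L^s$ to $L^{s^*}$, from $L^t$ to $L^{t^*}$ and, if $p_1\ge t$, from $L^{p_1}$ to $L^{t^*}$. Put $v_\nu=\|\chi_\nu V\|_{n/m}$ and $\phi_\nu=\|\chi_\nu f\|_{p_1}$. H\"older's inequality gives
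$$
c_\nu\le\|\chi_\nu\Pi f\|_t+Cv_\nu\big(\omega*(\phi+c)\big)_\nu.
$$
The first term is bounded in $\ell^1$, because the range of $\Pi$ lies in $\cD$ and the cubes have side at least $1$. Also $\|v\|_{\ell^{n/m}}=\|V\|_{n/m}$, $\|\phi\|_{\ell^{p_1}}=1$ and $\omega\in\ell^1$. Therefore a bound for $c$ in $\ell^a$ implies a bound in $\ell^b$ whenever
$$
b\ge1,\qquad\frac1b\le\frac1{\max\{a,p_1\}}+\frac mn.
$$
Starting from $a=\infty$, we reach $a=p_1$ in finitely many steps. By \eqref{U}, one more step gives $b=p_2$.
\end{proof}

The next proof uses the passage from $L^2$ to $L^p$ on cubes that goes back to Fefferman and Stein \cite{Fe}.

\begin{proposition}\label{single}
Let $F$ be continuous and supported in $[1/2,2]$. Put
$$A=F(H)(I-\Pi)-F(H_0),\qquad A^\flat=\beta(H_0)A,\qquad A^\sharp=A-A^\flat.$$
Then for $p_1,p_2\in U$ and $1\le r\le\infty$,
$$
\|A^\flat\|_{L^{p_1}\to L^{p,r}}\le C\|F\|_{B^{\alpha(p)}_{2,r}},\qquad\|A^\sharp\|_{p_1\to p_2}\le C\|F\|_{B^{\alpha(p)}_{2,\infty}}.
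$$
\end{proposition}

\begin{proof}
We claim that for $a\in L^2(J)$, $0<|\e|\le1$ and $z=\mu+i\e$,
\begin{align}
\Big\|\int_Ja(\mu)R_0^\flat(z)G(z)\,d\mu\Big\|_{p_1\to p_2}&\le C|\e|^{-\alpha(p_2)}\|a\|_2,\label{k1}\\
\Big\|\int_Ja(\mu)R_0^\sharp(z)G(z)\,d\mu\Big\|_{p_1\to p_2}&\le C|\e|^{\kappa-\alpha(p)}\|a\|_2.\label{k2}
\end{align}
We may assume that $\e>0$. Let $h$ be the image of $f$ under the operator in \eqref{k1}. Since $X\subset L^1+L^{p_S}$, H\"older's inequality and \eqref{l3} give
$$
\|\chi_\nu h\|_{p_2}\le\rho^{\alpha(p_2)}\|\chi_\nu h\|_2\le C\rho^{\alpha(p_2)}\|a\|_2\,(\omega*c)_\nu.
$$
Taking $\ell^{p_2}$ norms and using Lemma \ref{src}, we get \eqref{k1}.

For $q\in\{s,t\}$, estimate \eqref{l2} holds from $L^q$ to $L^{\max\{q,p_2\}}$, by \eqref{t} and \eqref{U}. Passing to $L^{p_2}$ on a cube costs at most $\rho^{\alpha(p)-\kappa}$, by \eqref{U}. Thus
$$\|\chi_\nu R_0^\sharp(z)G(z)f\|_{p_2}\le C\rho^{\alpha(p)-\kappa}(\omega*c)_\nu,$$
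and \eqref{k2} follows in the same way.

Since $\alpha(p)>1/2$, we may assume that $\sum F_j$ converges uniformly. Choose $\zeta\in C_c^\infty(\C)$ supported in $J+i[-1,1]$, with $\zeta=1$ on $[1/2,2]$ and $|\bar\partial\zeta(\mu+i\e)|\le C|\e|^n$. Choose also $\psi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. The $F_j$ are entire, and we put
$$\Phi_j(\mu+i\e)=\zeta(\mu+i\e)\,\psi(2^j\e)\,F_j(\mu+i\e).$$
By the Helffer-Sj\"ostrand formula \cite[Chapter 8]{DS} and \eqref{G}, we have $A=\sum_jA_j$ on $L^2$, where
\begin{equation}\label{HS}
A_j=(\zeta F_j)(H)(I-\Pi)-(\zeta F_j)(H_0)=-\frac1\pi\iint\bar\partial\Phi_j(z)R_0(z)G(z)\,d\mu\,d\e.
\end{equation}
For $|\e|\le2^{-j}$, the function $F_j(\cdot+i\e)$ is the convolution of $F_j$ with a kernel that is uniformly bounded in $L^1$. Moreover
$$|\bar\partial\Phi_j(z)|\le C\big(|\e|^n+2^j1_{\{|\e|\ge2^{-j-1}\}}\big)1_{\{|\e|\le2^{-j}\}}|F_j(z)|.$$
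Hence
\begin{equation}\label{Phi}
\int|\e|^{-\gamma}\|\bar\partial\Phi_j(\cdot+i\e)\|_q\,d\e\le C2^{j\gamma}\|F_j\|_q,\qquad0\le\gamma\le n,\quad q=1,2.
\end{equation}
Combining this with \eqref{k1} and \eqref{k2}, we obtain
$$
\|\beta(H_0)A_j\|_{p_1\to p_2}\le C2^{j\alpha(p_2)}\|F_j\|_2,\qquad\|(I-\beta(H_0))A_j\|_{p_1\to p_2}\le C2^{j(\alpha(p)-\kappa)}\|F_j\|_2.
$$
The second bound can be summed in $j$. In the first we have $\alpha(p_2)=\alpha(p)+n(1/p_2-1/p)$. We use it with two values of $p_2$, one on each side of $p$, and apply (I1) with $\tau=2^n$.
\end{proof}

\subsection{The multiplier theorem}

We now return to the undilated operator $H$.

\begin{theorem}\label{thmM}
Let $V\in L^{n/m}$ be real and satisfy \eqref{Z}. If $1<p<\bar p$ and $p\le r\le\infty$, then \eqref{main} holds for every continuous function $F$ on $(0,\infty)$.
\end{theorem}

\begin{proof}
Let $M$ be the supremum in \eqref{main}. Different choices of $\eta$ give equivalent quantities, so we take $\eta$ supported in $[1/2,2]$ with $\sum_{k\in\Z}\eta(2^{-k}\lambda)=1$ for $\lambda>0$. Note that $\sup|F|\le CM$. Put $F^k=\eta F(2^k\cdot)$ and
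$$
B_k=F^k(2^{-k}H)(I-\Pi^{2^k})-F^k(2^{-k}H_0),\qquad B_k^\flat=\beta(2^{-k}H_0)B_k,\qquad B_k^\sharp=B_k-B_k^\flat.
$$
Then, strongly on $L^2$,
$$
F(H)-F(H_0)=\sum_kB_k^\flat+\sum_kB_k^\sharp+\sum_{\lambda\in\Lambda}F(\lambda)\Pi_\lambda.
$$
The last term has norm at most $CM$ on $L^p$, and $L^p\subset L^{p,r}$. It remains to bound finite partial sums of the two series. Proposition \ref{single} and dilation give, for $p_1,p_2\in U$,
\begin{equation}\label{sc}
\|B_k^\flat f\|_{L^{p,r}}\le CM2^{k\sigma(p_1,p)}\|f\|_{p_1},\qquad\|B_k^\sharp f\|_{p_2}\le CM2^{k\sigma(p_1,p_2)}\|f\|_{p_1}.
\end{equation}
Fix $q_0<p<q_1$ in $U$, and let $N_k(f)=\max_i2^{-k\sigma(p,q_i)}\|B_k^\sharp f\|_{q_i}$. Then $N_k(f)\le CM2^{k\sigma(p_1,p)}\|f\|_{p_1}$. By (I2), $\|(N_k(f))_k\|_{\ell^p}\le CM\|f\|_p$. Now (I1) with $\tau=2^{-n/m}$ yields $\|\sum_kB_k^\sharp f\|_p\le CM\|f\|_p$.

For $h_k=B_k^\flat f$, (I2) and \eqref{sc} give $\sum_k\|h_k\|_{L^{p,r}}^p\le CM^p\|f\|_p^p$. Choose $\tilde\beta\in C_c^\infty(0,\infty)$ with $\tilde\beta\beta=\beta$. The map $(u_k)\mapsto\sum_k\tilde\beta(2^{-k}H_0)u_k$ is bounded from $L^q(\Z\times\R^n)$ to $L^q(\R^n)$ for $q=1$ and $q=2$. By interpolation it is bounded between the corresponding spaces $L^{p,r}$. Hence
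$$
\Big\|\sum_kh_k\Big\|_{L^{p,r}}^p\le C\|(h_k)\|_{L^{p,r}(\Z\times\R^n)}^p\le C\Big\|\sum_ky^p\,|\{|h_k|>y\}|\Big\|_{L^{r/p}(dy/y)}\le C\sum_k\|h_k\|_{L^{p,r}}^p.
$$
The last step is Minkowski's inequality, which applies since $r\ge p$. This completes the proof.
\end{proof}

\section{Applications}\label{s5}

We first observe that a potential cannot improve a multiplier estimate. For every bounded continuous $F$ on $(0,\infty)$ and $1<p<\infty$,
\begin{equation}\label{lower}
\|F(H_0)\|_{p\to p}\le\|F(H)\|_{p\to p}.
\end{equation}
Indeed, the operators $H_y=H_0+V(\cdot+y)$ are conjugate to $H$ by translations. For $f\in L^2$ we have $R_0(i)f\in L^{t_0'}$, so $\|V(\cdot+y)R_0(i)f\|_{t_0}\to0$ as $|y|\to\infty$. By the resolvent identity and \eqref{off}, $H_y\to H_0$ in the strong resolvent sense. The only possible discontinuity of $F$ is at $0$, which is not an eigenvalue of $H_0$. So $F(H_y)\to F(H_0)$ strongly on $L^2$, and \eqref{lower} follows.

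\subsection{H\"ormander type multipliers}

\begin{coro}\label{corH}
{\rm(i)} Estimate \eqref{Hor} holds for $L=H$ whenever $1<\min\{p,p'\}\le p_S$.

{\rm(ii)} Let $m\ge4$ or $n\le5$. For all $1<p<\infty$ and $\alpha>\max\{\alpha(p),1/2\}$,
$$
\|F(H)-F(H_0)\|_{p\to p}\le C\sup_{\theta>0}\|\eta F(\theta\,\cdot)\|_{W^{\alpha,2}}.
$$
Hence, for each such $p$ and $\alpha$, \eqref{Hor} holds for $H$ if and only if it holds for $H_0$.
\end{coro}

\begin{proof}
We have $W^{\alpha,2}\subset B^{\alpha(p)}_{2,p}$ for $\alpha>\alpha(p)$. So Theorem \ref{thmM} with $r=p$, and duality, give the displayed bound when $\min\{p,p'\}<\bar p$. Since $p_S<\bar p$, part (i) follows from the theorem for $H_0$ \cite{Ch1,Se}; see also \cite[Proposition 2.2]{SYY}.

In (ii) we have $\alpha(\bar p)=1/2$. If $\bar p\le p\le\bar p'$, choose $p_1<\bar p$ with $\alpha(p_1)<\alpha$ and interpolate between $p_1$ and $p_1'$. The last assertion uses \eqref{lower}.
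\end{proof}

\subsection{Bochner-Riesz means}

Let $\delta_L(p)$ be the infimum of the $\delta>0$ for which $\sup_\theta\|S_\theta^\delta(L)\|_{p\to p}<\infty$. The standard asymptotics of the kernel give $\delta(p)\le\delta_{H_0}(p)\le(n-1)/2$.

\begin{coro}\label{corB}
{\rm(i)} For $1<p<\bar p$, the operators $S_\theta^{\delta(p)}(H)-S_\theta^{\delta(p)}(H_0)$ are of weak type $(p,p)$, uniformly in $\theta$. For $1<p\le p_S$, so are the operators $S_\theta^{\delta(p)}(H)$.

{\rm(ii)} We have $\delta_H(p)=\delta_{H_0}(p)$ for all $1<p<\infty$ if $m\ge4$ or $n\le5$, and otherwise for all such $p$ with $\alpha(p)>1/2$. In every case, \eqref{BR} holds for $H$ and all $1<p<\infty$ if and only if it does for $H_0$.
\end{coro}

\begin{proof}
The function $S_1^\delta$ satisfies $\sup_\theta\|\eta S_1^\delta(\theta\,\cdot)\|_{B^{\delta+1/2}_{2,\infty}}<\infty$. So (i) follows from Theorem \ref{thmM} with $r=\infty$ and the weak type theorem for $H_0$ \cite{Ch2,Ta}.

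For (ii), \eqref{lower} gives $\delta_{H_0}(p)\le\delta_H(p)$. If $\delta>\delta_{H_0}(p)$, then $\delta>\delta(p)$. Thus Theorem \ref{thmM} and Corollary \ref{corH} give the reverse inequality, except when $m=2$, $n\ge6$ and, up to duality, $\bar p\le p<2n/(n+1)$.

In that case $p\in\cW$. Dilate to $\theta=1$ as in Section \ref{s4}. By \eqref{unit}, $\|G(z)\|_{p\to p}\le C$. Suppose that the means $S_\theta^\delta(H_0)$ are uniformly bounded on $L^p$, where $0<\delta\le n-1$. As in He and Sikora \cite[Theorem 2.1]{HS}, the formula
$$
R_0(z)=(\delta+1)\int_0^\infty\frac{\lambda^\delta S_\lambda^\delta(H_0)}{(\lambda-z)^{\delta+2}}\,d\lambda
$$
gives $\|R_0(\mu+i\e)\|_{p\to p}\le C|\e|^{-\delta-1}$ for $\mu\in J$ and $0<|\e|\le1$.

Let $\delta'>\delta$. Split $S_1^{\delta'}=F+F^0$, with $F$ supported in $[1/2,2]$ and $F^0$ smooth and compactly supported on $[0,\infty)$. The difference $F^0(H)-F^0(H_0)$ is bounded on $L^p$ by Theorem \ref{thmM}, duality and interpolation. The operator $F(H)\Pi$ is bounded as well. Finally $\|F_j\|_1\le C2^{-j(\delta'+1)}$, so \eqref{HS} and \eqref{Phi} give $\|A_j\|_{p\to p}\le C2^{-j(\delta'-\delta)}$, which is summable. All bounds are uniform in $\theta$. Hence $\delta_H(p)\le\delta_{H_0}(p)$.

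For either operator, \eqref{BR} in the range $\alpha(p)>1/2$ implies \eqref{BR} for all $p$ by interpolation. This proves the last assertion.
\end{proof}

Thus every improvement of \eqref{BR} for $P(D)$ carries over to all potentials $0\le V\in L^{n/m}$. For instance, Corollary \ref{corB} and the theorem of the preprint \cite{OA} give the full Bochner-Riesz conjecture for $-\Delta+V$ on $\R^3$, for $1<p<\infty$ and every real $V\in L^{3/2}$ satisfying \eqref{Z}. This is the only statement in the paper that depends on \cite{OA}.

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa 2 (1975).
\bibitem{AHS} S. Agmon, I. Herbst and E. Skibsted, Perturbation of embedded eigenvalues in the generalized $N$-body problem, Comm. Math. Phys. 122 (1989).
\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, Convolution operators on Banach space valued functions, Proc. Nat. Acad. Sci. USA 48 (1962).
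\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.
\bibitem{CSWW} A. Carbery, A. Seeger, S. Wainger and J. Wright, Classes of singular integral operators along variable lines, J. Geom. Anal. 9 (1999).
\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner-Riesz means, arXiv:1202.4052.
\bibitem{Ch1} M. Christ, On almost everywhere convergence of Bochner-Riesz means in higher dimensions, Proc. Amer. Math. Soc. 95 (1985).
\bibitem{Ch2} M. Christ, Weak type endpoint bounds for Bochner-Riesz multipliers, Rev. Mat. Iberoamericana 3 (1987).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge Univ. Press, 1999.
\bibitem{EGG} M. B. Erdo\u gan, M. Goldberg and W. R. Green, Counterexamples to $L^p$ boundedness of wave operators for classical and higher order Schr\"odinger operators, arXiv:2206.12929.
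\bibitem{EG} M. B. Erdo\u gan and W. R. Green, The $L^p$-continuity of wave operators for higher order Schr\"odinger operators, Adv. Math. 404 (2022).
\bibitem{Fe} C. Fefferman, A note on spherical summation multipliers, Israel J. Math. 15 (1973).
\bibitem{FSWY} H. Feng, A. Soffer, Z. Wu and X. Yao, Decay estimates for higher order elliptic operators, arXiv:1904.12275.
\bibitem{FNV} M. Frazier, F. Nazarov and I. E. Verbitsky, Global estimates for kernels of Neumann series and Green's functions, J. London Math. Soc. 90 (2014); arXiv:1403.3945.
\bibitem{GS} M. Goldberg and W. Schlag, A limiting absorption principle for the three-dimensional Schr\"odinger equation with $L^p$ potentials, Int. Math. Res. Not. (2004).
\bibitem{Gu} S. Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg-Landau equation, Math. Ann. 328 (2004).
\bibitem{HS} D. He and A. Sikora, Resolvent growth, Bochner-Riesz summability, and the Fefferman obstruction, arXiv:2612.14230.
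\bibitem{HYZ} S. Huang, X. Yao and Q. Zheng, Remarks on $L^p$-limiting absorption principle of Schr\"odinger operators and applications to spectral multiplier theorems, arXiv:1607.02752.
\bibitem{IS} A. D. Ionescu and W. Schlag, Agmon-Kato-Kuroda theorems for a large class of perturbations, Duke Math. J. 131 (2006).
\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, Duke Math. J. 55 (1987).
\bibitem{Ki} J. Kim, Endpoint bounds for quasiradial Fourier multipliers, arXiv:1511.00019.
\bibitem{LRS} S. Lee, K. M. Rogers and A. Seeger, Square functions and maximal operators associated with radial Fourier multipliers, arXiv:1207.6582.
\bibitem{Mi} H. Mizutani, Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications, Anal. PDE 13 (2020); arXiv:1609.03253.
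\bibitem{MY} H. Mizutani and X. Yao, Global Kato smoothing and Strichartz estimates for higher-order Schr\"odinger operators with rough decay potentials, arXiv:2004.10115.
\bibitem{OA} OpenAI, Bochner-Riesz multipliers in three dimensions, preprint, September 2026, github.com/openai/math.
\bibitem{Se} A. Seeger, On quasiradial Fourier multipliers and their maximal functions, J. Reine Angew. Math. 370 (1986).
\bibitem{SYY} A. Sikora, L. Yan and X. Yao, Spectral multipliers, Bochner-Riesz means and uniform Sobolev inequalities for elliptic operators, arXiv:1506.04883.
\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton Univ. Press, 1993.
\bibitem{SXXY} X. Su, C. Xu, G. Xu and X. Yu, A limiting absorption principle for high-order Schr\"odinger operators in critical spaces, arXiv:2106.14242.
\bibitem{Ta} T. Tao, Weak-type endpoint bounds for Riesz means, Proc. Amer. Math. Soc. 124 (1996).
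\bibitem{Ya} K. Yajima, The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators, J. Math. Soc. Japan 47 (1995).
\end{thebibliography}

\end{document}
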